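# Log-uniform Statistics of Quasi-stationary States in Fermi–Pasta–Ulam Chains

Claude

*Autonomous unpublished manuscript*

## Abstract

Near a nonlinear normal mode of the Fermi–Pasta–Ulam (FPU-β) chain that has just lost stability, sums of orbit coordinates have been fitted numerically by $q$-Gaussians with $1<q<3$ and by a "crossover" function. We derive their distribution from the equations of motion. Let $\mu\ll1$ be the relative excess of the energy over threshold and $\delta\ll\mu$ the initial distance from the mode. For the π-mode of every periodic chain with even $N\ge8$, we prove that all nearby orbits remain in a quasi-stationary state of sech-shaped bursts for a time at least of order $1/\delta$, and we compute their histograms. For typical initial conditions the sums are asymptotically *log-uniform*, with density proportional to $1/|S|$ between two scales of ratio $\mu/\delta$. In the limit, every $q$-Gaussian with fixed $q<3$ is at Kolmogorov distance at least $1/4$ from the data, whereas the crossover function with $q=3$ is exact. The same law holds near the SPO1 mode of fixed-end chains with odd $N\ge21$, over a shorter time unless a non-resonance condition is met.

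## 1. Introduction

The distribution of sums of an observable along an orbit is a common diagnostic of chaos. Under strong mixing it approaches a Gaussian. In the thin chaotic layers of Hamiltonian systems it can remain far from Gaussian for very long times, and one speaks of a quasi-stationary state (QSS). Which distribution describes such a state, and how long does it last?

Antonopoulos, Bountis and Basios [1] studied these questions numerically near unstable modes of FPU chains. They found long-lived sum distributions that are well fitted by $q$-Gaussians with $1<q<3$, and sometimes better by the crossover function of [2]. Related fits appear in [3–5]. A good fit does not identify a limit law, as Hilhorst and Schehr showed [6].

The closest rigorous results concern other systems. Bountis, Veerman and Vivaldi obtained the Cauchy law ($q=2$) for the integrable standard map [7]. Bagci and Oikonomou obtained $q$-Gaussians with $q\le2$ from a stochastic recursion [8]. We know of no earlier limit theorem for the sums of [1] in the FPU chain itself.

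Here we prove such theorems just above the instability threshold. They identify the law, give a lower bound on its lifetime, and decide between the two fitting functions.

Several ingredients have precedents.

- The reduction of the stability problem to Lamé equations is classical [9,10].
- The bifurcation of band-edge modes was studied by Flach [11]. Manevitch and Smirnov found a small separatrix at the π-mode threshold in a few-mode approximation [12].
- Bursts that recur after logarithmic times are known for the nonlinear Schrödinger equation [13], and amplitude densities close to $1/|S|$ are known in on–off intermittency [14].
- Adiabatic invariants are an established way to control the motion transverse to a slow manifold [15].

Section 2 defines the log-uniform law and compares it with the fitting functions. Section 3 states the results for the π-mode. Section 4 proves that its bifurcation is supercritical, and Section 5 derives the statistics. Section 6 treats fixed boundary conditions, and Section 7 discusses the scope of the results.

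## 2. Statistical distributions of sums and their comparison

We use the sampling procedure of [1]. Fix an observable $\eta$, a time step $\Delta$ and an integer $M\ge1$. Along one orbit, form the sums

$$S^{(k)}=\sum_{l=1}^M\eta\big((kM+l)\Delta\big),\qquad 0\le k<N_{\rm ic},\qquad t_{\rm f}=N_{\rm ic}M\Delta. \tag{1}$$

Their *histogram* is the probability measure giving weight $1/N_{\rm ic}$ to each sum. The two fitting functions are, up to normalization,

$$\big[1+(q-1)\beta S^2\big]^{-\frac1{q-1}},\qquad \Big[1+\frac{a_q}{a_1}\big(e^{(q-1)a_1S^2}-1\big)\Big]^{-\frac1{q-1}}. \tag{2}$$

We compare distributions in the Kolmogorov distance, the maximal difference of their distribution functions. This distance is unchanged when both are centred and rescaled in the same way, so we leave the sums unnormalized.

Let $\rho\to0$ and $L=\ln(1/\rho)$. We call a family of histograms *log-uniform between $\rho\mathcal A$ and $\mathcal A$* if, for both signs and for every choice of $s\to0$ with $s\ge\rho$,

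$$\frac{\#\{k:\ \pm S^{(k)}>\mathcal As\}}{N_{\rm ic}}=(1+o(1))\,\frac{\ln(1/s)}{2L}. \tag{3}$$

In particular, $\ln(\mathcal A/|S|)/L$ converges to the uniform law on $[0,1]$.

**Proposition 1.** *Assume (3).*

*(i) The distance from the histogram to the crossover function with $q=3$, $a_1=\mathcal A^{-2}$, $a_q=(\rho\mathcal A)^{-2}$ tends to zero.*

*(ii) Its distance to $q$-Gaussians of arbitrary centres and widths, with $1\le q<3$ and $(3-q)L\to\infty$, is at least $1/4-o(1)$.*

*Proof.* (i) In the variable $s=S/\mathcal A$, the crossover function is asymptotic to $\rho/(\sqrt2|s|)$ for $\rho\ll|s|\ll1$. Its integral outside $\rho\le|s|\le1$ is $O(\rho)$. After normalization it therefore gives mass $\kappa/2+o(1)$ to each set $\{\pm s>\rho^\kappa\}$, $0<\kappa\le1$, as does the histogram. Taking a fine finite grid of values of $\kappa$ and using monotonicity proves (i).

(ii) A $q$-Gaussian is a Student law with $\nu=(3-q)/(q-1)$ degrees of freedom. It has a width $w$ such that its density is at most $C/w$, and its mass beyond distance $wR$ from the centre is at most $CR^{-\min(\nu,1)}$. Here $C$ is an absolute constant.

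Write $w=\mathcal A\rho^\kappa$ and pass to a subsequence on which $\kappa\to\kappa_0\in[-\infty,\infty]$. Put $\Pi(\kappa)=\min(1,\max(0,1-\kappa))$ and fix $\gamma>0$. Consider two intervals.

- The interval $|S|\le w\rho^\gamma$ has $q$-Gaussian mass $o(1)$ and histogram mass $\Pi(\kappa_0+\gamma)+o(1)$.
- The interval of half-length $w\rho^{-\gamma}$ about the centre has $q$-Gaussian mass $1-o(1)$. It lies either in $\{|S|\le w\rho^{-2\gamma}\}$ or in a set $\{b\le|S|\le2b\}$. Its histogram mass is thus at most $\Pi(\kappa_0-2\gamma)+o(1)$.

The two discrepancies add up to at least $1-3\gamma-o(1)$. Each is at most twice the Kolmogorov distance, and $\gamma$ is arbitrary. ∎

## 3. FPU π-mode under periodic boundary conditions

Consider

$$H=\sum_{j=1}^N\Big[\tfrac12p_j^2+V(q_{j+1}-q_j)\Big],\qquad V(r)=\tfrac12r^2+\tfrac14r^4,$$

with $N\ge8$ even and $\sum q_j=\sum p_j=0$. Any positive quartic coefficient can be scaled to this one.

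Put $\xi_j=(-1)^jq_j$ and $w_j=\xi_j+\xi_{j+1}$. Then $w$ is orthogonal to $((-1)^j)_j$ and

$$\ddot w=-4BV'(w),\qquad (Bw)_j=\tfrac14(w_{j-1}+2w_j+w_{j+1}).$$

The operator $B$ has eigenvalue $b_m=\cos^2(\pi m/N)$ on the modes of wave number $2\pi m/N$, $|m|<N/2$.

The π-mode is $w_j=u(\Omega t)$, where

$$\sigma u''+u+u^3=0,\qquad \sigma=\Omega^2/4. \tag{4}$$

Here $u$ is even, decreases on $[0,\pi]$ from $u(0)=A$, and satisfies $u(\theta+\pi)=-u(\theta)$. The variational equations separate:

$$\sigma v''+b_mWv=0,\qquad W=1+3u^2. \tag{5}$$

Write $\langle v\rangle=\pi^{-1}\int_0^{2\pi}v$. Let $\mathcal X$ be the space of even, $\pi$-antiperiodic $H^1$ functions. It has an eigenbasis

$$We_n=-\sigma\Lambda_ne_n'',\qquad \langle e_n'e_l'\rangle=\delta_{nl},\qquad \Lambda_1>\Lambda_2>\dots>0,$$

with $e_1>0$ on $(-\pi/2,\pi/2)$. Section 4 shows that stability is first lost at the unique energy $E_{\rm u}$ where $b_1\Lambda_1=1$. Outside that section, $\Omega$ and $e_1$ denote their values at $E_{\rm u}$.

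Take $E=E_{\rm u}(1+\mu)$ with $\mu\downarrow0$. On this energy surface, use the section through the turning point of the π-mode on which the $m=0$ momentum vanishes. The remaining modes give canonical coordinates $z\in\mathbb R^{2N-4}$ on the section, and the π-mode is $z=0$. We start at $|z_0|\le\delta$, where

$$\mu^{N/6}\le\delta,\qquad \rho:=\delta/\mu\to0,\qquad L=\ln(\mu/\delta).$$

As in [1,3], the observable is $\eta=q_j+q_{j-1}$ at a fixed site. We assume that $M\Omega\Delta/\pi$ is irrational, which excludes only countably many $\Delta$. Define

$$G(\theta)=\sum_{l=1}^Me_1(\theta+l\Omega\Delta).$$

This function is analytic and $\pi$-antiperiodic. Its first Fourier coefficient is nonzero, so it has finitely many zeros per period. Let $\nu_\varphi$ be the image of the measure $d\tau\,d\theta/2\pi$ on $\mathbb R\times[0,2\pi)$ under

$$(\tau,\theta)\mapsto\cos\varphi\;\operatorname{sech}\tau\;G(\theta).$$

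**Theorem 1 (all orbits).** *There are $c,c_1,c_2>0$, depending only on $N$, with the following property. Put $\lambda=c_1\sqrt\mu$ and $\mathcal A=c_2\sqrt\mu$. For $|z_0|\le\delta$ and $t_{\rm f}\le c/\delta$, the orbit stays within $O(\sqrt\mu)$ of the π-mode. Its excursions of that size are $n_{\rm b}\ge0$ bursts, with angles $\varphi_1,\dots,\varphi_{n_{\rm b}}$. For every continuous $\psi$ vanishing near $0$,*

$$\lambda M\Delta\sum_k\psi\big(S^{(k)}/\mathcal A\big)=\sum_{p=1}^{n_{\rm b}}\int\psi\,d\nu_{\varphi_p}+o(n_{\rm b})+O(1), \tag{6}$$

*uniformly in $z_0$ and $t_{\rm f}$ as $\mu\to0$.*

The angle $\varphi_p$ locates the burst along the chain relative to the observed site. The theorem applies to chaotic and regular orbits alike.

**Theorem 2 (typical orbits).** *Let $z_0$ be uniformly distributed in the ball $|z|\le\delta$, and let $L/\lambda\ll t_{\rm f}\le c/\delta$. Then, in probability, $n_{\rm b}=(1+o(1))\lambda t_{\rm f}/(2L)$ and the histogram is log-uniform between $\rho\mathcal A$ and $\mathcal A$. In particular, both conclusions of Proposition 1 hold in probability.*

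Theorem 2 describes the bulk of the distribution, and Theorem 1 gives the shape of its edge. Integrating over $\tau$,

$$\nu_\varphi\{|\cdot|>s\}=\frac1\pi\int_0^{2\pi}\operatorname{arcosh}_+\frac{|\cos\varphi\,G(\theta)|}{s}\,d\theta,$$

where $\operatorname{arcosh}_+$ vanishes on $[0,1]$.

This becomes elementary if we subsequently let $N\to\infty$. Then $A\to0$, $\Omega\to2$ and $e_1\to\cos$, so $G$ tends to a cosine of amplitude $G_0=|\sin M\Delta/\sin\Delta|$, which we suppose nonzero. Recall that

$$\operatorname{arcosh}_+|v|=\frac1{2\pi}\int_0^{2\pi}\ln\big(2|v-\cos\theta'|\big)\,d\theta'\qquad(v\in\mathbb R).$$

Inserting this and exchanging the integrals gives the tail $2\ln_+(G_0|\cos\varphi|/s)$. The limiting density of a burst is therefore exactly $1/|s|$ on $|s|<G_0|\cos\varphi|$, and zero outside. Averaging over the sites of the chain averages over $\varphi$ and gives

$$\frac2\pi\,\frac{\arccos(|s|/G_0)}{|s|},\qquad |s|<G_0.$$

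## 4. The bifurcation at the first destabilization energy

Nearby orbits remain confined only if the bifurcation has the right direction. We determine this direction for every $N\ge8$.

**Proposition 2.** *The equation $b_1\Lambda_1=1$ determines a unique energy $E_{\rm u}$, and $d\Lambda_1/dE>0$ there. A family of periodic solutions*

$$w_j=u+a\,e_1\cos(2\pi j/N)+O(a^2),\qquad w_j\in\mathcal X,$$

*branches off at $E_{\rm u}$. Their energies are $E_{\rm u}(1+\mu_2a^2+O(a^4))$ with $\mu_2>0$.*

*Proof.* Put $d_m=1/b_m-1=\tan^2(\pi m/N)$. Since $\tan2x\ge2\tan x$ for $0<x\le\pi/8$,

$$0<d_1\le0.172,\qquad \frac1{d_2-d_1}+\frac1{d_{-2}-d_1}\le\frac2{3d_1},\qquad b_2\le1,\qquad b_{-2}\le1.282. \tag{7}$$

The estimates below use only (7), so that they also apply in Section 6.

*Step 1: a bound on the amplitude.* The period integral for (4) gives $1\le\sigma\le1+A^2$ and $d\sigma/dA>0$. The min–max principle gives

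$$1\le\sigma(2n-1)^2\Lambda_n\le1+3A^2.$$

Multiply (4) by $u^3$, multiply its energy integral by $u^2$, and combine the averages:

$$\tfrac43\langle u^4\rangle+\tfrac56\langle u^6\rangle=(A^2+\tfrac12A^4)\langle u^2\rangle.$$

Hence

$$\bar m:=\frac{\langle u^4\rangle}{\langle u^2\rangle}\ge\frac{A^2(1+A^2/2)}{4/3+5A^2/6},$$

and the right side increases with $A$. The Rayleigh quotient of $u$ gives $\Lambda_1\ge(1+3\bar m)/(1+\bar m)>1$. So $\Lambda_1\le1+d_1$ forces $\bar m<0.095$, and then $A^2<0.13$.

Since $\Lambda_1\to1$ as $A\to0$, the equation $\Lambda_1=1+d_1$ has a root. At any root,

$$W\le1.39,\qquad \sigma\Lambda_2\le0.155,\qquad \sigma d_1\le0.195. \tag{8}$$

*Step 2: reduction.* Solutions with $w_j\in\mathcal X$ and $w_{-j}=w_j$ are critical points of

$$\mathcal F=\frac1N\sum_j\Big\langle\frac\sigma2w_j'(B^{-1}w')_j-V(w_j)\Big\rangle.$$

Their energy is given by $2E/N=2\sigma\,\partial_\sigma\mathcal F-\mathcal F$. At the π-mode the Hessian has blocks

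$$\mathcal L_m=-\frac\sigma{b_m}\partial^2-W,\qquad \mathcal L_me_n=-\sigma(1+d_m-\Lambda_n)e_n''.$$

At a root, its kernel is spanned by $e_1\cos(2\pi j/N)$. Lyapunov–Schmidt reduction gives an analytic function

$$F_0(\sigma)+\tfrac12F_2(\sigma)a^2+\tfrac14F_4(\sigma)a^4+\cdots,$$

with $F_2=0$ at the root. It is even in $a$ because of the shift by $N/2$ sites.

Put $g=ue_1^2$. Differentiating (4) gives $\partial_\sigma u=\mathcal L_0^{-1}u''$, and

$$F_0'=\tfrac12\langle u'^2\rangle,\qquad F_0''=\langle u'\,\partial_\sigma u'\rangle,\qquad F_2'=\tfrac12(1+d_1)-3\langle g\,\partial_\sigma u\rangle.$$

The $a^2$ correction to $w$ is $\frac32\mathcal L_0^{-1}g+\frac32\mathcal L_2^{-1}g\cos(4\pi j/N)$. Substituting it, and noting that $\mathcal L_{-2}=\mathcal L_2$,

$$F_4=-\tfrac92\langle g\mathcal L_0^{-1}g\rangle-\tfrac98\langle g(\mathcal L_2^{-1}+\mathcal L_{-2}^{-1})g\rangle-\tfrac38\langle e_1^4\rangle. \tag{9}$$

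If $F_2'<0$, there is a branch on which $\sigma$ exceeds its threshold value by $F_4a^2/|F_2'|+O(a^4)$. On this branch,

$$\frac{2(E-E_{\rm u})}N=\frac{F_4F_0'+\sigma(2F_4F_0''-F_2'^2)}{|F_2'|}\,a^2+O(a^4).$$

It therefore suffices to prove $F_2'<0$, $F_4>0$ and $2F_4F_0''>F_2'^2$.

*Step 3: estimates.* Write $u=\sum u_ne_n$, $g_n=\langle ge_n\rangle$ and $\Gamma=1/(\sigma d_1)$. By Bessel's inequality with weight $W$ and by (8),

$$\sum_{n\ge2}\langle ve_n\rangle^2\le0.155\,\langle v^2\rangle\quad\text{for every }v\in\mathcal X. \tag{10}$$

For $n\ge2$, the number $1/[\sigma(1+d_m-\Lambda_n)]$ is at most $1.19$ when $m=0,2$, and at most $1.6$ when $m=-2$.

Equation (4) gives $\mathcal L_0u=-2u^3$, that is,

$$\sigma(\Lambda_n-1)u_n=2\langle u^3e_n\rangle. \tag{11}$$

By (10), (11) and $\langle u^2\rangle\le\langle u'^2\rangle$,

$$\sum_{n\ge2}u_n^2\le4(1.19)^2(0.155)(0.13)^2\sum_{n\ge1}u_n^2.$$

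Thus $f=u/u_1-e_1$ satisfies $\langle f'^2\rangle\le(0.123)^2$.

We have $\sup f^2\le(\pi^2/8)\langle f'^2\rangle$, because $f$ has only odd harmonics. Also $\langle f^2\rangle\le0.155\langle f'^2\rangle$ and $\langle e_1^4\rangle\ge\frac12\langle e_1^2\rangle^2\ge\frac12(1.39)^{-2}$. These give $\langle f^4\rangle\le(0.115)^4\langle e_1^4\rangle$. Hölder's inequality, together with $\langle f^2e_1^2\rangle\ge0$, yields

$$0.885\le\frac{\langle(e_1+f)e_1^3\rangle}{\langle e_1^4\rangle}\le1.115,\qquad 0.653\le\frac{\langle(e_1+f)^3e_1\rangle}{\langle e_1^4\rangle}\le1.387.$$

For $n=1$, equation (11) says $\Gamma u_1^2=1/(2\langle(e_1+f)^3e_1\rangle)$. Consequently $p:=\Gamma u_1g_1$ satisfies

$$0.31\le p\le0.86,\qquad \Gamma u_1^2\langle e_1^4\rangle\le\min(1.13p,\,0.77).$$

By (10), $\sum_{n\ge2}g_n^2\le(0.155)(0.13)\langle e_1^4\rangle$. We now expand the three coefficients in the basis $e_n$, using $\partial_\sigma u=\sum u_ne_n/[\sigma(\Lambda_n-1)]$, and separate the term $n=1$:

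$$F_0''\ge\Gamma u_1^2-1.19(0.123)^2u_1^2\ge0.996\,\Gamma u_1^2,$$

$$\big|F_2'-\tfrac12(1+d_1)+3p\big|\le3(1.19)(0.123)\sqrt{(0.155)(0.13)(0.77)(0.195)}<0.025,$$

$$F_4\ge\tfrac{15}4\Gamma g_1^2-\Big[\tfrac38+\big(\tfrac{45}8(1.19)+\tfrac98(1.6)\big)(0.155)(0.13)\Big]\langle e_1^4\rangle.$$

The last line uses (7), and its bracket is below $0.547$. It follows that

$$0<-F_2'\le3p-0.475,\qquad \Gamma u_1^2F_4\ge3.75p^2-0.62p>0,$$

and therefore

$$2F_4F_0''-F_2'^2\ge-1.53p^2+1.61p-0.226.$$

This concave quadratic is positive at $p=0.31$ and at $p=0.86$, hence in between.

Finally, first-order perturbation theory gives $F_2'=-\frac\sigma2\,d\Lambda_1/d\sigma$ at a root. Every root is thus an upward crossing, so the root is unique. ∎

We next apply Hill's theory [16, Ch. 2] to (5), with $b$ as spectral parameter. The lowest even antiperiodic eigenvalue is $1/\Lambda_1<1$. The lowest odd one is $1$, with eigenfunction $u'$. So $(0,1/\Lambda_1)$ is the first stability interval and $(1/\Lambda_1,1)$ is the first instability interval.

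In the first stability interval the discriminant decreases strictly from $2$ to $-2$. The monodromy over $[0,\pi]$ is there symplectically conjugate to a rotation through an angle in $(0,\pi)$, always in the same sense. At the simple endpoint $1/\Lambda_1$, the discriminant has nonzero derivative and the monodromy is a nontrivial Jordan block.

Hence the π-mode is linearly stable below $E_{\rm u}$. Just above it, only $|m|=1$ is unstable, with an exponent of order $\sqrt\mu$.

## 5. Bursts near the π-mode and their statistics

### 5.1 Normal form

Let $P_\mu$ follow an orbit from the section to the opposite turning point and then reverse the sign of all coordinates. This map is analytic and symplectic, and it fixes $0$. It commutes with the shifts and reflections of $(\xi_j)$.

Write $z=(x,y,\zeta)$. Here $x,y\in\mathbb C$ are the displacement and momentum of the modes $|m|=1$, and $\zeta=(\zeta_{m,\pm})_{2\le m<N/2}$. By Section 4, the coordinates $\zeta$ can be chosen so that $DP_0(0)=\mathsf S\mathsf U$, where

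$$\mathsf U(x,y,\zeta)=(x+\alpha y,\,y,\,\zeta),\quad\alpha\ne0,\qquad \mathsf S:\ \zeta_{m,\pm}\mapsto e^{i\omega_m}\zeta_{m,\pm},$$

and $\mathsf S$ fixes $x$ and $y$. The angles $\omega_m$ are distinct and lie in $(0,\pi)$. The shift multiplies $x,y$ by $e^{2\pi i/N}$ and $\zeta_{m,\pm}$ by $e^{\pm2\pi im/N}$.

We use the following normal form, which goes back to Takens; see also [17].

**Lemma 3.** *For any $n_*$, an equivariant near-identity symplectic change of variables fixing $z=0$ gives*

$$P_\mu=\mathsf S\circ\Phi_K+O\big(|z|(|z|+|\mu|)^{n_*}\big).$$

*Here $\Phi_K$ is the time-one flow of a polynomial $K(z,\mu)=O(|z|^2)$, invariant under $\mathsf S$ and under the symmetries. Its quadratic part at $\mu=0$ is $\alpha|y|^2/2$.*

*Proof.* We use induction on the degree in $(z,\mu)$. The lowest-order discrepancy between the two symplectic maps is the Hamiltonian field of a homogeneous polynomial $R$. Conjugation by the flow of $\chi$ changes $R$ by $\chi-\chi\circ\mathsf{SU}$.

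Since $\mathsf U$ is unipotent and commutes with $\mathsf S$, this operator is invertible on each eigenspace of composition with $\mathsf S$ whose eigenvalue differs from $1$. So $R$ can be made $\mathsf S$-invariant. It is then absorbed by adding to $K$ the solution $\tilde R$ of $\int_0^1\tilde R\circ\mathsf U^t\,dt=R$. This solution exists because the averaging operator is unipotent. All these operations commute with the symmetries. ∎

We take $n_*=N+1$. Since $0<\omega_m+\omega_{m'}<2\pi$, invariance under $\mathsf S$ implies

$$K=K_0(x,y,\mu)+K_2+O(|\zeta|^3). \tag{12}$$

Here $K_2$ is a combination of the monomials $\zeta_{m,\pm}\bar\zeta_{m,\pm'}$, with coefficients that are $O(|x|+|y|+\mu)$.

Give $x,y,\mu$ the weights $1,2,2$. Shift invariance gives

$$K_0=\tfrac\alpha2|y|^2-\tfrac{\alpha_1}2\mu|x|^2+\tfrac{\alpha_2}4|x|^4+(\text{weight}\ge5).$$

The growth rate found in Section 4 shows that $\alpha\alpha_1>0$.

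To find the sign of $\alpha_2$, note that the orbits of Proposition 2 are fixed points of $P_\mu$ with $|x|\asymp|a|$ and $\mu\sim\mu_2a^2$. Since $\mathsf S-1$ is invertible on $\zeta$, they have $\zeta=O(a^{n_*+1})$. We also have

$$\Phi_K(z)-z=\Big(\int_0^1D\Phi_K^t(z)\,dt\Big)X_K(z),$$

where $X_K$ is the Hamiltonian field and the matrix is invertible near $0$. Thus $\nabla K_0=O(a^{n_*+1})$. This gives first $y=O(a^3)$ and then $\alpha_2|x|^2\sim\alpha_1\mu$. Hence $\alpha_1\alpha_2>0$.

Put $\varepsilon=\sqrt{\alpha\alpha_1\mu}$ and $\lambda=\varepsilon\Omega/\pi$. We can now choose real constants $x_*,y_*$ so that, with $x=x_*\sqrt\mu\,X$, $y=y_*\mu Y$ and $Z=(X,Y)$,

$$K_0={\rm const}\cdot\mu^2\big[|Y|^2-|X|^2+|X|^4+O(\sqrt\mu\,|Z|^2)\big] \tag{13}$$

for bounded $Z$. In the slow time $\tau=\varepsilon n$, where $n$ counts iterates, the leading flow is

$$X'=Y,\qquad Y'=X-2|X|^2X. \tag{14}$$

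### 5.2 Lifetime of the QSS

**Lemma 4.** *For $|z_0|\le\delta$ and $n\le c/\delta$, with $c$ small, the iterates satisfy $|Z|\le2$, $|\zeta|\le3\delta$ and $|K_0|+|\operatorname{Im}\bar xy|=O(\delta^2)$. Moreover, with $h=|Y_0|^2=O(\rho^2)$,*

$$Z_{n+1}-Z_n=\varepsilon\big[(Y_n,\ X_n-2|X_n|^2X_n)+o(|Z_n|+\rho)\big], \tag{15}$$

$$|Y|^2-|X|^2+|X|^4=h+o(|Z|^2+\rho^2),\qquad \operatorname{Im}\bar XY=o(\rho^2). \tag{16}$$

*Proof.* We argue up to the first exit from $\{|Z|\le2,\ |\zeta|\le3\delta\}$. In this region $|z|=O(\sqrt\mu)$, so the remainder in Lemma 3 is $O(\mu^{1+N/2})=O(\mu\delta^3)$. We follow three quantities.

*The transverse action.* By (12), $|\zeta|^2$ Poisson-commutes with $K_0+K_2$. It changes by $O(\delta^3)$ per step. For small $c$ it therefore stays below $8\delta^2$.

*The Hamiltonian $K$.* It changes by $O(\mu\delta^3)$ per step, and $K-K_0=O(\sqrt\mu\,\delta^2)$. Since $X_0=o(\rho)$, equation (13) gives the first relation in (16). That relation implies $|Z|\le1+o(1)$. So no exit occurs.

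*A momentum.* Choose integers $k_m\equiv2m\pmod N$ with $|k_m|\le N/2$. Consider the circle action that gives $x,y$ charge $1$ and $\zeta_{m,\pm}$ charge $\pm k_m/2$. Its generator is

$$I=\operatorname{Im}\bar xy+O(|\zeta|^2).$$

By shift invariance, a monomial of $K_0$ is invariant under this action unless its degree is at least $N$. Likewise, a monomial of $K_2$ is invariant unless its degree in $(x,y)$ is at least $N/2$. So $I$ changes per step by

$$O(\mu^{N/2}+\mu^{N/4}\delta^2+\delta^3)=O(\delta^3),$$

where we used $\delta\ge\mu^{N/6}$. Thus $\operatorname{Im}\bar xy=O(\delta^2)$, and $\operatorname{Im}\bar XY=O(\sqrt\mu\,\rho^2)$.

Finally, (15) follows from (12)–(14). The terms containing $\zeta$ contribute only $O(\sqrt\mu\,\rho^2)$ to its bracket. ∎

The crossing times satisfy $t_{n+1}-t_n=\pi/\Omega+o(1)$. For $t_n\le t<t_{n+1}$, define the fast phase $\theta=\pi n+\Omega(t-t_n)$, and linearize the flow about the π-mode over this interval.

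To leading order, the modes $|m|=1$ contribute a constant multiple of $\operatorname{Re}(xe^{2\pi ij/N})\,e_1(\theta)$ to $\xi_j$. Since $\eta=(-1)^j(\xi_j-\xi_{j-1})$ vanishes on the π-mode, we get

$$S^{(k)}=\mathcal A\big[\operatorname{Re}(e^{i\chi_j}X)\,G(\theta_k)+o(|Z|+\rho)\big],\qquad \theta_{k+1}-\theta_k=M\Omega\Delta+o(1). \tag{17}$$

Here $Z$ and $\theta_k$ are taken at the start of window $k$. The amplitude is $\mathcal A=c_2\sqrt\mu$ with $c_2>0$, and $\chi_j=\chi_0+2\pi j/N$ modulo $\pi$. The error collects the effects of $y$, of $\zeta$, of the nonlinear terms and of the change of variables.

### 5.3 Proof of Theorem 1

Apart from the origin, the set $\{|Y|^2=|X|^2-|X|^4,\ \operatorname{Im}\bar XY=0\}$ consists of the homoclinic orbits $X=e^{i\varphi}\operatorname{sech}\tau$ of (14). By (16), whenever $|X|$ is bounded away from zero, $Z$ is within $o(1)$ of one of them. By (15) and Gronwall's inequality, $Z$ follows that orbit for any bounded slow time.

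Hence there are peak times $\tau_p$, with $\tau_{p+1}-\tau_p\to\infty$, and angles $\varphi_p$ such that, for each fixed $T$,

$$e^{i\chi_j}X=e^{i\varphi_p}\operatorname{sech}(\tau-\tau_p)+o(1)\qquad\text{for }|\tau-\tau_p|\le T.$$

Elsewhere $|X|\le\operatorname{sech}T+o(1)$. Choose $T$ so large that, by (17), the windows outside these intervals do not contribute to (6).

Within each interval, group the windows into blocks of a fixed length $n_0$. On a block, $X$ changes by $o(1)$, and the phases $\theta_k$ follow an irrational rotation up to $o(1)$. By Weyl's theorem, the block average of $\psi$ is arbitrarily close to its average over $\theta$ when $n_0$ is large, uniformly in the initial phase.

Successive windows are $\lambda M\Delta(1+o(1))$ apart in slow time. Summing over blocks therefore gives a Riemann sum for $\int\psi\,d\nu_{\varphi_p}$. Let $\mu\to0$ and then $n_0\to\infty$. A possible incomplete last burst contributes $O(1)$. This proves (6). ∎

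### 5.4 Proof of Theorem 2

Fix a small $c_0>0$ and let $\mathcal B$ be the part of the ball where $|y_0|\ge c_0\delta$. Its complement has probability $O(c_0)$, so it suffices to treat $z_0\in\mathcal B$. There $h\asymp\rho^2$.

*Passage between bursts.* Fix a small $r_0$ and suppose $|X|\le r_0$. By (16), $\rho=O(|Z|)$. Write $\approx$ for equality up to a factor $1+O(r_0^2)+o(1)$, and put $R=\operatorname{Re}\bar XY$. Equations (15) and (16), with the identity $|Z|^4=(|Y|^2-|X|^2)^2+4|\bar XY|^2$, give

$$R_{n+1}-R_n\approx\varepsilon|Z_n|^2,\qquad |Z|^2\approx\sqrt{h^2+4R^2}. \tag{18}$$

Thus $\vartheta=\frac12\operatorname{arsinh}(2R/h)$ increases at rate $\approx1$ in slow time, and $|Z|^2\approx h\cosh2\vartheta$. By (16), $|X|\asymp|Z|$ once $|Z|$ exceeds a large multiple of $\rho$.

Each burst spends a bounded slow time in $|X|>r_0$. Letting $\mu\to0$ and then $r_0\to0$, we obtain two facts.

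- A complete cycle lasts $(2+o(1))L$ in slow time. This gives the formula for $n_{\rm b}$.
- For $s\to0$, $s\ge\rho$, each of the conditions $|X|>s$ and $|Z|>s$ holds for a slow time $(2+o(1))\ln(1/s)$ per cycle. This remains true if $s$ is multiplied by a constant.

By (17), $|S^{(k)}|\le C\mathcal A|Z|$. So the fraction of windows with $|S^{(k)}|>\mathcal As$ is at most $(1+o(1))\ln(1/s)/L$. It remains to prove the lower bound in (3) for each sign.

*The observed site is rarely at a node.* Fix a small $\gamma>0$ and put $s'=2s/\gamma^2$. Let $\mathcal N$ be the set of points that obey the bounds of Lemma 4 and satisfy

$$s'\le|X|\le r_0,\qquad |\operatorname{Re}(e^{i\chi_j}X)|<\gamma|X|.$$

Use canonical polar coordinates $(r,\varphi,p_r,\ell)$ for $(x,y)$, with $\ell=\operatorname{Im}\bar xy$. On $\mathcal N$, the angle $\varphi$ ranges over a set of length $O(\gamma)$ and $\ell$ over a set of length $O(\delta^2)$.

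By (13), $|p_r|\asymp\sqrt\mu\,r$ on $\mathcal N$, and $|\partial K_0/\partial p_r|\asymp\sqrt\mu\,r$ in this range. The bound on $K_0$ then confines $p_r$ to a set of length $O(\delta^2/(\sqrt\mu\,r))$. Integrating over $r$ and $\zeta$,

$$\operatorname{vol}\mathcal N\le C\gamma\,\mu^{-1/2}\ln(1/s)\operatorname{vol}\mathcal B.$$

On $\mathcal B$ we have $|R|=O(\sqrt\mu\,\rho^2)$. By (18), an orbit starting in $\mathcal B$ visits $\mathcal B$ only $O(1)$ times per cycle. Any point therefore lies in at most $C\lambda t_{\rm f}/L$ of the sets $P_\mu^n\mathcal B$ met up to time $t_{\rm f}$. Since $P_\mu$ preserves volume,

$$\sum_n\operatorname{vol}(\mathcal B\cap P_\mu^{-n}\mathcal N)\le C\,\frac{\lambda t_{\rm f}}L\operatorname{vol}\mathcal N.$$

There are of order $\lambda t_{\rm f}/\sqrt\mu$ iterates in all. So the expected fraction of them in $\mathcal N$ is at most $C\gamma\ln(1/s)/L$. By Markov's inequality, this fraction is at most $\sqrt\gamma\ln(1/s)/L$, except with probability $O(\sqrt\gamma)$.

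*Lower bound.* Group the windows with $s'\le|X|\le r_0$ into long blocks of fixed length. Discard the blocks all of whose windows start in $\mathcal N$. On each remaining block, $\operatorname{Re}(e^{i\chi_j}X)$ has constant sign and modulus at least $(\gamma-o(1))|X|$.

By Weyl's theorem, each of the conditions $\pm G(\theta_k)>\gamma$ holds on a fraction of the block that is arbitrarily close to $1/2$ when $\gamma$ is small. Here we use that $G$ is antiperiodic and has finitely many zeros. For these windows, (17) gives $|S^{(k)}|>\mathcal As$, with the two signs equally represented in the limit.

Let $\mu\to0$, and then let $\gamma$, $r_0$ and $c_0$ tend to zero in turn. This proves (3). ∎

The passage formula also explains the index $q=3$. Near the saddle, $|X|$ behaves like $\sqrt h\,|\sinh\vartheta|$ with $\vartheta$ moving uniformly. Its occupation density is therefore proportional to $(h+|X|^2)^{-1/2}$, which is the first expression in (2) at $q=3$. The finite height of the bursts supplies the cutoff that makes this density normalizable.

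## 6. FPU SPO1 mode under fixed boundary conditions

Now let $q_0=q_{N+1}=0$ with $N$ odd. The SPO1 mode has the pattern $(u,0,-u,0,\dots)$. We observe $\eta=q_{j-1}+q_{j+1}$ for an even $j$; the case $j=2$ is the observable $q_1+q_3$ of [1].

Put $\kappa=\pi/(N+1)$. The bond variables $w_j=q_{j+1}-q_j$, $0\le j\le N$, obey $\ddot w=-2BV'(w)$, where $-2B$ is the discrete Neumann Laplacian. The relevant eigenvectors and eigenvalues of $B$ are

$$v_m(j)=\sqrt2\cos\big[(\tfrac\pi2-m\kappa)(j+\tfrac12)\big],\qquad b_m=1-\sin m\kappa,\qquad |m|\le\tfrac{N-1}2.$$

The SPO1 mode is $w=u(\Omega t)v_0$. Since $v_0^2=1$, equations (4) and (5) hold again, now with $\sigma=\Omega^2/2$. We define $E_{\rm u}$, $\mu$, the section, $\rho$, $L$ and $G$ as before, and make the same irrationality assumption.

**Theorem 3.** *Let $N\ge21$ be odd, and let $\mu^{n_1}\le\delta=o(\mu)$ for any fixed $n_1$. For suitable $c>0$ and $\lambda,\mathcal A$ proportional to $\sqrt\mu$, the following hold.*

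*(a) The conclusions of Theorem 2 hold for $L/\lambda\ll t_{\rm f}\le cL\ln(1/\mu)/\lambda$.*

*(b) Suppose that at $E_{\rm u}$ no equation (5) with $m\ge2$ has the same discriminant as one with $m\le-1$. Then Theorems 1 and 2 hold up to $t_{\rm f}=c/\delta$, with $\cos\varphi_p=\pm1$.*

*Proof.* We first check Proposition 2. In $\mathcal F$ we now average over the $N+1$ bonds, and we perturb by $a\,e_1v_1/\sqrt2$. A reflection of the chain, with a suitable sign, maps $v_m$ to $(-1)^mv_m$. So the reduced function is even in $a$.

The mean of $v_1^4$ is $3/2$, and

$$v_0v_1^2=v_0+\tfrac12(v_2-v_{-2}).$$

These identities give exactly (9). The other coefficients are unchanged.

For $N\ge21$ we have $d_1<0.166$ and $b_{-2}<1.282$. The inequality $\cos\kappa(1+\sin\kappa)\ge1$ gives $d_2\ge2d_1$. Also $0<d_1-d_{-2}\le3d_1$. Hence (7) holds, and with it Proposition 2.

The modes $m\ge2$ lie in the first stability interval. The modes $m\le-1$ have $1<b_m<2$. They lie in the second stability interval, whose upper end is at least $4/1.39>2$ by the min–max principle.

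So all transverse modes are elliptic with multipliers different from $\pm1$, and $K$ has no term linear in $\zeta$. We take $n_*$ large in terms of $n_1$. The variables $x,y$ are now real, so neither the momentum $I$ nor the estimate on nodes is needed. The critical mode contributes to $\eta$ with a nonzero coefficient, proportional to $\sin\kappa\,\sin j\kappa$. Thus (17) holds with $X$ in place of $\operatorname{Re}(e^{i\chi_j}X)$.

For (b), a monomial $\zeta_m\zeta_{m'}$ cannot be $\mathsf S$-invariant when both modes lie in the same stability interval. The hypothesis excludes this when they lie in different intervals. So $|\zeta|^2$ again commutes with $K_0+K_2$, and Section 5 applies.

For (a), take $z_0\in\mathcal B$ and argue as long as $|\zeta|\le\mu^{-1/8}\delta$. Then $K-K_0=O(\mu^{1/4}\delta^2)$, and (15)–(18) remain valid. In one step, $|\zeta|^2+\delta^2$ grows by a factor at most

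$$1+C(|x|+|y|+\mu+|\zeta|).$$

By (18), $\int|Z|\,d\tau=O(1)$ over a cycle. Also $\sqrt\mu\,L\to0$. So the product of these factors over one cycle is bounded by a constant. For small $c$, the assumed bound on $|\zeta|$ therefore persists for $c\ln(1/\mu)$ cycles, and Section 5.4 applies. ∎

## 7. Conclusions

Just above threshold, we have replaced the numerical fits of [1] by limit theorems for the full FPU-β chain. The sums are log-uniform, and the edge of their distribution is given explicitly by (6). Of the two functions proposed in [1], the crossover function is asymptotically exact, with $q=3$. Its two parameters correspond to the height of the bursts and to the closest approach to the mode.

A $q$-Gaussian can stay within a distance $1/4-\gamma$ of the data, for fixed $\gamma>0$, only if $3-q=O(1/\ln(\mu/\delta))$. In particular, for the π-mode and fixed $M$, the typical histogram stays far from every Gaussian from the time when many bursts have occurred until $t=c/\delta$.

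The five-particle computations of [1] close to threshold gave $q\approx2.785$ near SPO1, and a crossover fit with $q\approx2.82$ near SPO2. These values agree qualitatively with the mechanism found here, but those two cases lie outside our hypotheses.

Our results are asymptotic as $\mu\to0$ at fixed $N$, $M$ and $\Delta$, and we have not estimated how small $\mu$ must be. They do not cover the π-mode runs of [1] at about $30E_{\rm u}$, where several wave numbers are unstable, or the microplasma model. We have not verified the finitely many inequalities assumed in Theorem 3(b). Nor do we prove positivity of Lyapunov exponents or eventual convergence to a Gaussian; the latter would require control of the orbit after it leaves the region described here.
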